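\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\HP}{\mathrm{HP}}
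\newcommand{\CC}{\mathrm{CC}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}

\title{A short proof of the equivariant index theorem for hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act on a foliated manifold $M$, preserving the foliation. Perrot and Rodsphon proved that the index class of the Heisenberg pseudodifferential extension, crossed with $G$, is the image of the equivariant Todd class under Connes' characteristic map. We give a short proof in the same generality. Their formal heat calculus is replaced by a superconnection with nilpotent curvature, built from a finite atlas and a partition of unity. The Todd form comes out as a determinant in a Grassmann algebra with finitely many generators.
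\end{abstract}

\maketitle

\noindent\textsc{Keywords.} Index theory, Heisenberg calculus, Cyclic cohomology, Crossed products

\noindent\textsc{MSC.} 19D55, 19K56, 58J42

\section{Introduction}

This paper concerns the index theorem of Perrot and Rodsphon \cite{PR} for hypoelliptic operators twisted by diffeomorphisms. That theorem was designed for the transverse index problem of Connes and Moscovici \cite{CM95,CM98}, where no invariant metric or connection is available. Our purpose is to derive it from the composition formula for symbols and a computation in linear algebra.

Let $(M,V)$ be a foliated manifold, possibly non-compact, and let $G$ be a discrete group of diffeomorphisms preserving $V$. The compactly supported Heisenberg pseudodifferential operators give an extension
\begin{equation}\label{ext}
0\to \Psi^{-1}_{H,c}(M)\rtimes G\to \Psi^{0}_{H,c}(M)\rtimes G\to C_c^\infty(S^*_HM)\rtimes G\to 0
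\end{equation}
of algebraic crossed products, where $S^*_HM$ is the Heisenberg cosphere bundle. For operators of sufficiently negative order, put $\Tr_{[1]}(\sum a_gU_g)=\Tr (a_1)$. This trace extends to a periodic cyclic cohomology class $[\tau]$ on the ideal of \eqref{ext}. The index problem is to compute its image under the excision map $\partial$.

\begin{thm}[{\cite[Theorems 1.2 and 7.4]{PR}}]\label{main}
For every foliated manifold $M$ and every discrete group $G$ of foliated diffeomorphisms,
\[
\partial([\tau])=\Phi(\Td(TM\otimes\C))\quad\text{in }\ \HP^1(C^\infty_c(S^*_HM)\rtimes G).
\]
Here $\Td(TM\otimes\C)\in H^{\mathrm{ev}}(EG\times_GS^*_HM)$ is the equivariant Todd class and $\Phi$ is Connes' characteristic map.
\end{thm}

The proof in \cite{PR} adapts a formalism of Perrot \cite{Per1,Per2}. It requires an algebra of formal series of operators acting on symbols, heat operators in that algebra, a new trace, a Mehler formula, and two families of Dirac operators. The group is then handled by means of $X$-complexes of completed tensor algebras. Gorokhovsky, de Kleijn and Nest \cite{GKN} later proved a counterpart for formal deformation quantizations. They use Gelfand--Fuks theory, and take the Lie algebra form of the algebraic index theorem \cite{NT} as an input. The recent K-theoretic approach of \cite{GvE} concerns a different setting, that of compact groups acting on contact manifolds.

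None of these tools is needed here. Let us describe what replaces them. An atlas and a partition of unity provide finitely many functions $f^\alpha$ and vector fields $X_\alpha$ with $\sum df^\alpha\otimes X_\alpha=\mathrm{Id}_{TM}$. We introduce odd variables $\theta^\alpha,\tb_\alpha,\kappa$ and the superconnection
\[
\nabla=d_H+t\sum\theta^\alpha X_\alpha+\sum f^\alpha\tb_\alpha+\kappa L ,\qquad 0\le t\le1 .
\]
Here $L$ is an operator of logarithmic order, and $d_H$ differentiates with respect to the choices made. Partitions of unity and the operators $L$ can be averaged, so the choices can be parametrized equivariantly by $EG$. The curvature of $\nabla$ is \emph{nilpotent}, and its JLO cocycle is therefore a finite sum of residues of ordinary Heisenberg operators.

At $t=0$ this cocycle is the Radul cocycle, which represents $\partial([\tau])$. At $t=1$, a count of orders shows that only principal symbols contribute. The data $(f^\alpha,X_\alpha)$ define a connection on $TM$ whose curvature factors as $R=YZ$, with $Y$ and $Z$ rectangular matrices of one-forms. The Todd form then appears through the identity
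\[
\det\Big(\frac{e^{ZY}-1}{ZY}\Big)=\det\Big(\frac{YZ}{e^{YZ}-1}\Big),
\]
which holds because the entries of $Y$ and $Z$ anticommute.

Several ideas are borrowed. The comparison of two JLO cocycles \cite{JLO,Qui} built on the residue, the term $\kappa L$, and the use of barycentric families over $EG$ come from \cite{Per1,Per2,PR}. On $\R^n$, index formulas obtained from commutators with the $x^j$ and $\partial_j$ are classical \cite{Fed,ENN}. The closest work in that direction is Rodsphon's \cite{Rod1}, which computes the Radul cocycle for a product foliation of $\R^n$, without a group. The matrix $ZY$ plays the role of the curvature of the normal bundle of the immersion $(f^\alpha)$. Obtaining the Todd class from a normal bundle goes back to Atiyah and Singer \cite{AS}; see also \cite{MQ,Fed,Rod2}. Our count of orders is in the spirit of Getzler's filtration \cite{Get}, and the passage to crossed products is standard \cite{BN,GJ}. Our contribution is the use of the superconnection above on an arbitrary foliated manifold, and the evaluation of its cocycle.

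No index theorem and no lemma of \cite{PR} is used. We quote the basic properties of the Heisenberg calculus and its residue, excision, and Goodwillie's theorem. For $\Phi$ we take Connes' original formula \cite{Con}, rather than the alternative construction in \cite[Section 6]{PR}. The formula for the transverse signature operator is deduced from Theorem \ref{main} in \cite[Section 8]{PR}, and we do not repeat that deduction.

\medskip

\emph{Organization of the paper.} Section \ref{scalc} collects the facts we need about the Heisenberg calculus. Section \ref{sequiv} represents both sides of Theorem \ref{main} by cocycles with values in forms on $EG$. Section \ref{ssuper} constructs the superconnection and finds its leading symbols. Section \ref{sjlo} evaluates its JLO cocycle and proves the theorem.

\section*{General notations}

\subsection*{Differential geometry}
The manifold $M$ has dimension $n=v+h\geq1$, where $v$ is the dimension of the leaves. We put $Q=v+2h$ and $\Sigma=S^*_HM$. An element $g\in G$ acts on functions by an operator $U_g$, and on operators by $g(a)=U_gaU_g^{-1}$. The standard $m$-simplex is $\Delta_m$. The de Rham differential in the parameters, which range over a simplex or over $[0,1]\times\Delta_m$, is written $d_H$. Commutators are graded, repeated indices are summed, and $\ii=\sqrt{-1}$.

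\subsection*{Cyclic cohomology}
For an algebra $A$ with unitalization $A^+$, let $(C(A),b,B)$ be the usual mixed complex, with $C_0(A)=A$ and $C_k(A)=A^+\otimes A^{\otimes k}$. A mixed complex $K$ has a cyclic complex $\CC_N(K)=K_N\oplus K_{N-2}\oplus\cdots$, whose differential $\bb$ is induced by $b+B$. The group $\HP^\bullet(A)$ is the direct limit of the cohomology groups of the dual of $\CC(C(A))$. We use two standard facts.
\begin{itemize}
\item \emph{Excision} \cite{CQ}. An ideal $\cI\subset A$ has a natural boundary map $\partial:\HP^0(\cI)\to\HP^1(A/\cI)$. If the coboundary of an even cochain $\varphi$ on $A$ factors through $A/\cI$, then this coboundary represents $\partial([\varphi|_{\cI}])$.
\item \emph{Goodwillie's theorem} \cite{Goo}. If $\cI$ is nilpotent, then $\HP^\bullet(A/\cI)\to\HP^\bullet(A)$ is an isomorphism.
\end{itemize}

\section{Heisenberg calculus and residue trace}\label{scalc}

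\subsection{Symbols}
We refer to \cite[Part I]{CM95} for the calculus. In a foliated chart, let $x^1,\dots,x^v$ be the coordinates along the leaves. Put $w_j=1$ for $j\le v$ and $w_j=2$ for $j>v$, so that $\sum w_j=Q$. A change of foliated coordinates satisfies
\begin{equation}\label{fol}
\partial x'^{\,l}/\partial x^j=0\quad\text{if }w_j<w_l .
\end{equation}
Homogeneity in the covector $p$ refers to the dilations generated by $\cE=\sum w_jp_j\partial_{p_j}$. For instance, $|p|'=(\sum p_j^{4/w_j})^{1/4}$ has degree one. An operator of order $q$ has in each foliated chart a formal symbol $a=\sum_{i\ge0}a_{q-i}$, with $a_{q-i}$ homogeneous of degree $q-i$. Composition is given by
\begin{equation}\label{star}
a\star a'=\sum_\nu\frac{(-\ii)^{|\nu|}}{\nu!}\,\partial_p^\nu a\;\partial_x^\nu a' .
\end{equation}
We write $\Psi=\bigcup_{q\in\Z}\Psi^q$ for the algebra of properly supported operators of integer order, and $\Psi_c$ for its ideal of compactly supported operators. Thus $\Psi_c^q=\Psi^q_{H,c}(M)$.

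The principal symbol $\sigma:\Psi^0_c\to C_c^\infty(\Sigma)$ is a $G$-equivariant surjection with kernel $\Psi^{-1}_c$. Here $\Sigma$ is the quotient of $(V^*\oplus(TM/V)^*)\smallsetminus0$ by the dilations. In a chart we identify it with $\{|p|'=1\}$, and we orient it by $\iota_\cE\vol$, where
\[
\vol=dp_1\wedge dx^1\wedge\dots\wedge dp_n\wedge dx^n .
\]
This orientation is independent of the chart, hence $G$-invariant.

\subsection{Residue and regularized traces}
The operator trace $\Tr$ is defined on compactly supported operators whose order has real part $<-Q$. It is invariant under diffeomorphisms. It vanishes on $[a,a']$ if $a$ is compactly supported and the sum of the two orders has real part $<-Q$.

Let $a(z)$ be a holomorphic family of operators of order $q-z$, with $q\in\Z$, supported in a fixed compact set. Then $\Tr a(z)$ extends meromorphically to $\C$ with at most simple poles. Its residue at $z=0$ is $\res a(0)$, where
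\begin{equation}\label{res}
\res a=\frac1{(2\pi)^n}\int_\Sigma a_{-Q}\;\iota_\cE\vol .
\end{equation}
One sees this by integrating the symbol in polar coordinates; see \cite[Part I]{CM95}, and \cite{KV} for the method. The integral of \eqref{res} along the fibres of $\Sigma\to M$ is a density on $M$ which does not depend on the chart. The functional $\res$ is $G$-invariant and vanishes on $[\Psi,\Psi_c]$.

Call \emph{regulator} a holomorphic family $W(z)$ of order $-z$, with kernels supported in a fixed proper set, such that $W(0)=1$. One obtains a regulator by patching the local operators with symbols $(1+|p|'^4)^{-z/4}$. Regulators form a convex $G$-invariant set. Put
\[
L=-\frac{dW}{dz}(0),\qquad \Tr_W(a)=\Pf_{z=0}\Tr(aW(z))\quad(a\in\Psi_c),
\]
where $\Pf$ denotes the constant term of the Laurent series. The functional $\Tr_W$ agrees with $\Tr$ on $\Psi_c^{-Q-1}$. Differentiating the symbol of $W(z)$ shows that in any foliated chart the symbol of $L$ is $\ln|p|'$ plus a classical symbol of order $0$. Hence $[L,\Psi^q]\subset\Psi^{q-1}$. We denote by $\ell$ the symbol of $L$ with its terms of negative order removed. It satisfies $\cE\ell=1$.

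\begin{lem}\label{ldefect}
Let $W$ and $\widetilde W$ be regulators. For $a_0\in\Psi_c^+$ and $a,a_1\in\Psi_c$,
\[
\Tr_W[a_0,a_1]=\res(a_0[L,a_1]),\qquad \Tr_W(a)-\Tr_{\widetilde W}(a)=-\res\big(a(L-\widetilde L)\big).
\]
In particular $\res[L,a]=0$.
\end{lem}

\begin{proof}
We have $\Tr([a_0,a_1]W(z))=z\Tr\big(a_0\,z^{-1}[a_1,W(z)]\big)$. The family $z^{-1}[a_1,W(z)]$ is holomorphic, with value $[L,a_1]$ at $0$. This gives the first formula. For the second, use the family $z^{-1}(W(z)-\widetilde W(z))$.
\end{proof}

\section{Equivariant cochains}\label{sequiv}

\subsection{Forms on the universal bundle}
Following Dupont \cite{Dup}, a form on $EG$ is a family of forms $\omega(g_0,\dots,g_m)$ on $\Delta_m$, compatible with restriction to faces. We also require compatibility with permutations of the vertices. The group acts by left translation of the $g_i$. Forms on $EG\times M$ and on $EG\times\Sigma$ are defined in the same way.

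A connection $\Gamma_0$ on $TM$ gives an invariant connection over $EG\times M$, namely $d_H+\sum s_i\,g_i(\Gamma_0)$, where the $s_i$ are the barycentric coordinates. If $R$ is its curvature, the equivariant Todd class is represented by
\[
\Td(R)=\det\Big(\frac{R}{e^R-1}\Big).
\]
As in \cite{PR}, the curvature is not divided by $2\pi\ii$. Every term of $R$ has positive degree along $M$, so $\Td(R)$ has degree at most $2n$.

Let $K$ be a mixed complex with an action of $G$. An \emph{equivariant cochain} on $K$ is a $G$-equivariant linear map $\varphi:K\to\Omega(EG)$ which vanishes on $K_k$ for large $k$ and whose values have bounded degree. If $\varphi$ has parity $|\varphi|$, its coboundary is
\[
\dd\varphi=\varphi\circ(b+B)-(-1)^{|\varphi|}\,d_H\circ\varphi .
\]

Let $\Lambda$ be the exterior algebra of the vector space with basis $G$, and let $\iota$ be its odd derivation with $\iota(g)=1$ for all $g$. Form the mixed complex
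\[
K^\sharp=\bigoplus_{m\ge0}\Lambda^{m+1}\otimes K,\qquad b^\sharp=\iota+(-1)^mb,\qquad B^\sharp=(-1)^mB .
\]
Here $\Lambda^{m+1}$ has degree $m$, and $\iota$ is omitted for $m=0$. The augmentation $\pi:K^\sharp\to K$ sends $g\otimes y$ to $y$ and vanishes for $m>0$. An equivariant cochain defines an invariant linear form on $K^\sharp$,
\[
\varphi^\sharp(g_0\wedge\dots\wedge g_m\otimes y)=(-1)^{m(m-1)/2+m|\varphi|}\int_{\Delta_m}\varphi(y)(g_0,\dots,g_m).
\]
Stokes' formula gives $(\dd\varphi)^\sharp=\varphi^\sharp\circ(b^\sharp+B^\sharp)$. Only finitely many equivariant cochains occur in the proof. We fix an odd integer $N$, large compared with all their degrees, and view $\varphi^\sharp$ as a linear form on $\CC_N(K^\sharp)$ or $\CC_{N-1}(K^\sharp)$ according to its parity.

\subsection{Crossed products}
Let $G$ act on an algebra $A$, and let $e_{g,g'}$ be the matrix units indexed by $G$. In the mixed complex of the algebra of finite matrices over $A$, the chains
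\begin{equation}\label{loop}
y=a_0e_{g_0,g_1}\otimes a_1e_{g_1,g_2}\otimes\dots\otimes a_ke_{g_k,g_0}
\end{equation}
span a mixed subcomplex $P(A)$. For $k\ge1$ we allow the first factor to be the adjoined unit, and we then set $a_0=1$ and $g_0=g_1$. The group acts diagonally on the $a_i$ and the $g_i$. Erasing the matrix units gives an equivariant morphism $\eps:P(A)\to C(A)$.

The substitution $ae_{g,g'}\mapsto U_g^{-1}aU_{g'}$ identifies the coinvariants of $P(A)$ with a direct summand of $C(A\rtimes G)$, spanned by the tensors whose group elements multiply to $1$. So an invariant cochain on $P(A)$, extended by zero, is a cochain on $A\rtimes G$.

\begin{lem}\label{llift}
\emph{(i)} There is an equivariant chain map $\tilde\eps:\CC(P(A))\to\CC(C(A)^\sharp)$, natural in $A$, with $\pi\tilde\eps=\eps$.

\emph{(ii)} An equivariant chain map $\lambda:\CC(P(A))\to\CC(K^\sharp)$ with $\pi\lambda=0$ is equivariantly homotopic to zero.
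\end{lem}

\begin{proof}
For $x\in\CC(K^\sharp)$ and $g\in G$ we have $\pi(g\wedge x)=0$ and
\[
\bb(g\wedge x)+g\wedge\bb x=x-g\otimes\pi x .
\]
For $y$ as in \eqref{loop}, define by induction on the degree in the cyclic complex
\[
\tilde\eps(y)=g_0\otimes\eps(y)+g_0\wedge\tilde\eps(\bb y),\qquad \Xi(y)=g_0\wedge\big(\lambda(y)-\Xi(\bb y)\big).
\]
Both maps are equivariant. The identities above give inductively $\pi\tilde\eps=\eps$, $\bb\tilde\eps=\tilde\eps\bb$ and $\bb\Xi+\Xi\bb=\lambda$.
\end{proof}

To an equivariant cochain $\varphi$ on $C(A)$ we associate the cochain
\[
\Phi_A(\varphi)=\varphi^\sharp\circ\tilde\eps
\]
on $A\rtimes G$. This operation commutes with coboundaries and is natural in $A$.

\subsection{Connes' map}
Take $A=C_c^\infty(\Sigma)$, and regard $\Omega_c(\Sigma)$ as a mixed complex with $b=0$ and $B=d$. A closed invariant even form $\omega$ of bounded degree on $EG\times\Sigma$ gives an odd equivariant cocycle on $\Omega_c(\Sigma)$,
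\[
\varphi_\omega(y)=\frac1{(2\pi\ii)^n}\int_\Sigma y\wedge\omega .
\]
In such integrals the differentials along $\Sigma$ are placed to the left of those along $EG$. The normalizing constant is that of \cite[Proposition 7.3]{PR}.

For $y$ as in \eqref{loop}, put $g_{k+1}=g_0$ and $S=g_0+\dots+g_k\in\Lambda^1$. In the graded commutative algebra $\Lambda\otimes\Omega(\Sigma)$, let
\[
c(y)=a_0\prod_{i=1}^k\big(da_i+(g_{i+1}-g_i)a_i\big),\qquad \lambda(y)=\sum_{m\geq 0}\frac{m!}{(k+1)!}\,S\wedge c_m(y),
\]
where $c_m$ is the component of $c$ in $\Lambda^m\otimes\Omega(\Sigma)$. The characteristic map is
\[
\Phi([\omega])=[\varphi_\omega^\sharp\circ\lambda].
\]
This is the formula of \cite[III.2.$\delta$]{Con} written in homogeneous coordinates. The $k+1$ terms of $S$ correspond to Connes' sum over cyclic permutations.

To confirm our signs, let us check that $\lambda:P(A)\to\Omega_c(\Sigma)^\sharp$ is a morphism of mixed complexes. The $i$-th term of $By$, with its sign, has vertex sum $S+g_i$ and is sent by $c$ to $dc(y)$. Summing over $i$ gives $\lambda B=B^\sharp\lambda$. Next let $b_iy$ be the term of $by$, with its sign, in which the vertex $g_{i+1}$ disappears. Treating the $g_i$ as independent odd variables, the Leibniz rule gives $c(b_iy)=-\partial c(y)/\partial g_{i+1}$. These terms add up to $-\iota c(y)=0$. By Euler's identity,
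\[
\sum_i(S-g_{i+1})\wedge c_m(b_iy)=(m+1)\,c_{m+1}(y)=\frac{m+1}{k+1}\,\iota\big(S\wedge c_{m+1}(y)\big),
\]
which says that $\lambda b=b^\sharp\lambda$.

\begin{prop}\label{pconnes}
The class $\Phi([\omega])$ is represented by the image under $\Phi_A$ of the equivariant cocycle
\[
(a_0,\dots,a_k)\longmapsto\frac1{(2\pi\ii)^n\,k!}\int_\Sigma a_0\,da_1\cdots da_k\wedge\omega .
\]
\end{prop}

\begin{proof}
This cocycle is $\varphi_\omega\circ\hkr$, where $\hkr(a_0\otimes\dots\otimes a_k)=a_0\,da_1\cdots da_k/k!$. Both $\lambda$ and $(1\otimes\hkr)\circ\tilde\eps$ become $\hkr\circ\eps$ after composition with $\pi$. They are therefore equivariantly homotopic, by Lemma \ref{llift}(ii).
\end{proof}

\subsection{Excision and the Radul cocycle}
Put $\cI=\Psi_c^{-Q-1}$ and $\cS=\Psi^0_c/\cI$. The class $[\tau]$ is represented by a multiple of the cyclic cocycle $\Tr_{[1]}(a_0\cdots a_k)$, for any large even $k$. It is normalized so that its restriction to $\cI\rtimes G$ is $[\Tr_{[1]}]$, and this is the only property we need.

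Fix a regulator $W_0$. From now on, $W=\sum s_i\,g_i(W_0)$ is the associated family of regulators over $EG$, and $L$, $\ell$ refer to this family. Then $\Tr_W$ is an even equivariant cochain on $C(\Psi_c^0)$. By Lemma \ref{ldefect}, its coboundary $\phi=\dd\Tr_W$ has just two components,
\begin{equation}\label{radul}
\phi(a)=\res(a\,d_HL),\qquad \phi(a_0,a_1)=\res(a_0[L,a_1]).
\end{equation}
They vanish when an argument lies in $\cI$. So $\phi$ is an equivariant cocycle on $C(\cS)$.

\begin{prop}\label{pradul}
We have $\sigma^*\partial([\tau])=[\Phi_\cS(\phi)]$ in $\HP^1(\cS\rtimes G)$.
\end{prop}

\begin{proof}
The coboundary of $\Phi_{\Psi^0_c}(\Tr_W)$ is the pullback of $\Phi_\cS(\phi)$. On $\cI$ we have $\Tr_W^\sharp=\Tr\circ\,\pi$, so the restriction of $\Phi_{\Psi^0_c}(\Tr_W)$ to $\cI\rtimes G$ is $\Tr\circ\,\eps=\Tr_{[1]}$. Hence $[\Phi_\cS(\phi)]$ is the boundary of $[\Tr_{[1]}]$ for the extension $0\to\cI\rtimes G\to\Psi_c^0\rtimes G\to\cS\rtimes G\to0$. This extension maps to \eqref{ext}, and $\partial$ is natural.
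\end{proof}

\section{Superconnection attached to an atlas}\label{ssuper}

\subsection{Construction}
The manifold $M$ is covered by finitely many open sets $O$, each of which is a disjoint union of domains of foliated charts; see \cite[Chapter I, \S1]{GHV}. Each $O$ thus carries functions $x_O^1,\dots,x_O^n$ which are foliated coordinates near any of its points. Let $(\rho_O)$ be a subordinate partition of unity. Choose $\tilde x_O^j\in C^\infty(M)$ equal to $x^j_O$ near the support of $\rho_O$.

Fix a simplex $(g_0,\dots,g_m)$ of $EG$, and let $(t,s)\in[0,1]\times\Delta_m$. For each index $\alpha=(i,O,j)$, with $0\le i\le m$ and $1\le j\le n$, put (without summation)
\[
f^\alpha=g_i(\tilde x_O^j),\qquad X_\alpha=t\,s_i\,g_i\Big(\rho_O\frac{\partial}{\partial x_O^j}\Big),\qquad w_\alpha=w_j .
\]
For every vector field $\xi$ on $M$ we have
\begin{equation}\label{unity}
(\xi f^\alpha)\,X_\alpha=t\,\xi .
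\end{equation}
At $t=1$, the formula
\begin{equation}\label{conn}
\Gamma\xi=d(\xi f^\alpha)\otimes X_\alpha
\end{equation}
defines the connection $\sum s_i\,g_i(\Gamma_0)$, where $\Gamma_0$ is obtained by patching the flat connections of the charts with $(\rho_O)$. We use this connection to define $R$.

Let $\cG$ be the Grassmann algebra generated by odd variables $\kappa,\theta^\alpha,\tb_\alpha$ over the polynomial differential forms on $[0,1]\times\Delta_m$. Write $f=f^\alpha\tb_\alpha$. On $\cG\otimes C^\infty_c(M)$ we consider the operators
\begin{equation}\label{nabla}
\nabla=d_H+\theta^\alpha X_\alpha+f+\kappa L,\qquad F=\theta^\alpha\tb_\alpha-\nabla^2 .
\end{equation}
The derivation $[\nabla,\cdot\,]$ preserves $\cG\otimes\Psi$ and $\cG\otimes\Psi_c$. The operator $F$ belongs to $\cG\otimes\Psi$, and
\begin{equation}\label{bianchi}
[\nabla,F]=0,\qquad[\nabla,[\nabla,y]]=-[F,y].
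\end{equation}
Moreover $F$ is nilpotent, because it lies in the ideal generated by finitely many odd variables. For $a_0\otimes\dots\otimes a_k\in C_k(\Psi^0_c)$ and $u\in\Delta_k$, we can therefore define
\begin{equation}\label{integrand}
J=a_0\,e^{u_0F}[\nabla,a_1]\,e^{u_1F}\cdots[\nabla,a_k]\,e^{u_kF}\ \in\ \cG\otimes\Psi_c .
\end{equation}
For $y\in\cG\otimes\Psi$, let $\langle y\rangle$ be the coefficient of the monomial $\kappa\prod_\alpha(\theta^\alpha\tb_\alpha)$, this monomial being written on the left. It is an operator-valued form on $[0,1]\times\Delta_m$.

\begin{rk}\label{rdelete}
\emph{An index $\alpha$ with $X_\alpha=0$ can be deleted without changing $\langle J\rangle$.} Indeed, $\theta^\alpha$ then enters $J$ only through the overall factor $1+\theta^\alpha\tb_\alpha$ (no summation). The bracket selects the second term of this factor, which kills all other occurrences of $\tb_\alpha$. The same argument applies to the formal symbol of $\langle J\rangle$ over an open set where $X_\alpha$ vanishes.
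\end{rk}

\subsection{Weight filtration}
We now work with formal symbols near a point of $M$. Delete the indices $(i,O,j)$ for which $g_i(\rho_O)$ vanishes near that point. For each remaining pair $(i,O)$, the functions $f^{(i,O,j)}$ are foliated coordinates, and the $X_{(i,O,j)}$ are multiples of the corresponding coordinate vector fields.

Use one of these systems as our chart, and label its indices $1,\dots,n$, so that $f^j=x^j$. The letters $j,l$ will run over these indices. The letters $\beta,\gamma$ will run over the other remaining indices, whose number we call $r$. Write $\partial_j=\partial/\partial x^j$ and $X_\alpha=X_\alpha^j\partial_j$. By \eqref{fol},
\begin{equation}\label{adapted}
\partial_jf^\alpha=0\ \text{ if }w_j<w_\alpha,\qquad X^j_\alpha=0\ \text{ if }w_j>w_\alpha .
\end{equation}
We replace the generators $\theta^\beta$ by
\[
\mu^\beta=\theta^\beta-\theta^j\partial_jf^\beta .
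\]
One should think of $\theta^j$ as $dx^j$, and of the $\mu^\beta$ as conormal variables for the immersion $(f^\alpha)$. Using \eqref{unity} for the first equality, we get
\begin{equation}\label{split}
\theta^\alpha X_\alpha=t\,\theta^j\partial_j+\mu^\beta X_\beta,\qquad \theta^\alpha\tb_\alpha=\theta^j\partial_jf+\mu^\beta\tb_\beta .
\end{equation}

Give weight $-w_\beta$ to $\mu^\beta$, weight $w_\alpha$ to $\tb_\alpha$, and weight $0$ to $\theta^j$, to $\kappa$ and to forms in $(t,s)$. The weight of a scalar symbol is its order. Let $\cF^q$ be the space of $\cG$-valued formal symbols all of whose terms have weight $\le q$. The monomial selected by the bracket is, up to sign, $\kappa\prod\theta^j\prod\mu^\beta\prod\tb_\alpha$. It has weight $\sum w_\alpha-\sum w_\beta=Q$. Therefore
\begin{equation}\label{order}
y\in\cF^q\ \Longrightarrow\ \langle y\rangle\text{ has order}\le q-Q .
\end{equation}
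In particular, \emph{elements of $\cF^{-1}$ do not contribute to the residue density}.

In formulas for symbols, juxtaposition will denote the pointwise product, which is graded commutative. Let $\cC$ be the algebra of symbols containing no $\mu^\beta$. Put
\[
Z^\beta_j=\theta^l\,\partial_l\partial_jf^\beta,\qquad \delta_j=-Z_j^\beta\frac{\partial}{\partial\mu^\beta},\qquad \widehat y=\sum_\nu\frac{(-\ii)^{|\nu|}}{\nu!}\,(\partial_p^\nu y)\,\delta^\nu .
\]
The $\delta_j$ are commuting even derivations. They vanish on $\cC$ and lower the degree in $\mu$. Hence $\widehat y$ is a finite sum, and is a $\cC$-linear operator on symbols, in the graded sense.

\begin{lem}\label{lprod}
If $y\in\cF^q$ and $y'\in\cF^{q'}$, then $y\star y'$ and $\widehat y(y')$ lie in $\cF^{q+q'}$ and agree modulo $\cF^{q+q'-1}$.
\end{lem}

\begin{proof}
The derivative $\partial_{p_j}$ lowers weights by $w_j$. Since $\partial_j\mu^\beta=-Z_j^\beta$, the derivative $\partial_j$ is the sum of $\delta_j$ and of the derivative of the scalar coefficients. The latter does not raise weights. The former raises them by at most $w_j$, because $Z^\beta_j=0$ unless $w_\beta\le w_j$. Now apply \eqref{star}.
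\end{proof}

\subsection{Leading symbols}
Put $D=d_H+t\,\theta^j\partial_j$, and
\begin{align*}
\Gamma^l_j&=X^l_\beta Z^\beta_j, & Y^l_\beta&=DX^l_\beta+\Gamma^l_jX^j_\beta,\\
\eta_j&=\ii\,\partial_jf+\Gamma^l_j\,p_l, & \zeta_\beta&=\tb_\beta-X^j_\beta\,\partial_jf+\ii\,Y^l_\beta\,p_l .
\end{align*}
These are odd elements of $\cC$. By \eqref{adapted}, $\eta_j\in\cF^{w_j}$ and $\zeta_\beta\in\cF^{w_\beta}$. Finally let $\cD=D+\eta_j\partial_{p_j}$.

\begin{lem}\label{lsymb}
If $a\in\Psi^q$, then $[\nabla,a]\in\cF^q$. For $a\in\Psi^0$ we have, modulo $\cF^{-1}$,
\[
[\nabla,a]\equiv\cD\sigma(a),\qquad F\equiv\theta^jE_j+\mu^\beta\zeta_\beta+\kappa\,\cD\ell ,
\]
where $E_j=(1-t)\,\partial_jf+\ii\,dt\,p_j\in\cF^{w_j}$.
\end{lem}

\begin{proof}
Write $\nabla=\nabla_0+\kappa L$. By \eqref{split}, the symbol of $\nabla_0-d_H$ is
\[
H=\ii t\,\theta^lp_l+\ii\,\mu^\beta X^l_\beta p_l+f .
\]
By \eqref{adapted}, $X^l_\beta p_l$ has order $\le w_\beta$, and $\partial_j$ annihilates $\mu^\beta$ and $f^\alpha$ when $w_\beta$, respectively $w_\alpha$, exceeds $w_j$. It follows that $\ii\,\partial_jH\equiv\eta_j$ modulo $\cF^0$. It also follows that, for $\nu\ne0$, the symbol $\partial^\nu_xH$ has weight at most $\max\{w_j:\nu_j>0\}$.

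By \eqref{star},
\[
[\nabla_0,a]=Da+\mu^\beta X_\beta^j\,\partial_ja+\ii\,\partial_jH\,\partial_{p_j}a-\sum_{|\nu|\ge2}\frac{(-\ii)^{|\nu|}}{\nu!}\,\partial_p^\nu a\;\partial_x^\nu H .
\]
The second term is in $\cF^{q-1}$. So is the last sum, since $\sum\nu_jw_j>\max\{w_j:\nu_j>0\}$ for $|\nu|\ge2$. So is $\kappa[L,a]$. This proves the assertions about $[\nabla,a]$. Only derivatives of $a$ occur in the formula, so the same argument gives $[\nabla_0,L]\equiv\cD\ell$.

We have $\nabla^2=\nabla_0^2-\kappa[\nabla_0,L]$. The symbol $H$ is odd and affine in $p$, and $D\mu^\beta=0$. Hence the symbol of $\nabla_0^2$ is
\[
DH+\mu^\beta X^j_\beta\,\partial_jH=\ii\,dt\,\theta^jp_j+t\,\theta^j\partial_jf-\mu^\beta\big(\ii\,(DX^l_\beta)p_l-X^j_\beta\,\partial_jH\big).
\]
Replacing $\partial_jH$ by $-\ii\eta_j$ changes this by an element of $\cF^{-1}$. Subtracting the result from the second formula of \eqref{split} gives $\theta^jE_j+\mu^\beta\zeta_\beta$.
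\end{proof}

\section{Finite JLO formula}\label{sjlo}

With $J$ as in \eqref{integrand}, we define
\[
\chi(a_0,\dots,a_k)=\int_{\Delta_k}\res\langle J\rangle\,du\ \in\ \Omega([0,1]\times\Delta_m).
\]
By Remark \ref{rdelete}, these forms are compatible with restriction to the faces of $\Delta_m$. The construction is symmetric in the vertices, and $\res$ is invariant. So $\chi$ is an odd $G$-equivariant map from $C(\Psi^0_c)$ to forms on $[0,1]\times EG$. We write $\chi=\chi^t+dt\wedge\psi^t$, where $\chi^t$ and $\psi^t$ take values in $\Omega(EG)$.

\begin{prop}\label{pcocycle}
The maps $\chi^0$ and $\chi^1$ are cohomologous equivariant cocycles on $C(\cS)$.
\end{prop}

\begin{proof}
\emph{Cocycle identity.} This is the usual computation \cite{JLO,Qui}. The functional $T=\res\langle\,\cdot\,\rangle$ vanishes on graded commutators. Since $\res[L,\cdot\,]=0$ and $\kappa$ is odd, it satisfies $T[\nabla,y]=-d_HT(y)$. Apply this to $y=J$, expand $[\nabla,J]$ by means of \eqref{bianchi}, and integrate over $\Delta_k$. The term containing $[\nabla,a_0]$ gives $\chi\circ B$, by cyclicity of $T$ and because $\sum u_i=1$. In the other terms, use
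\[
\int_0^{u}e^{u'F}\,[\nabla,[\nabla,a_i]]\,e^{(u-u')F}\,du'=a_i\,e^{uF}-e^{uF}a_i .
\]
By the Leibniz rule, they add up to $\chi\circ b$. Thus $\chi\circ(b+B)+d_H\chi=0$. Separating the terms with and without $dt$, we obtain
\begin{equation}\label{transg}
\dd\chi^t=0,\qquad \chi^0-\chi^1=\dd\int_0^1\psi^t\,dt .
\end{equation}
It remains to show that $\chi$ descends to $\cS$ and has finitely many components, uniformly over the simplices of $EG$.

\emph{Descent.} By Lemma \ref{lsymb}, $F$ is locally the sum of an element of $\cF^0$ and of the $n$ terms $\theta^1E_1,\dots,\theta^nE_n$, which we call exceptional. Expand $J$ accordingly as a sum of $\star$-products. The $\theta^j$ are odd constants, so each exceptional term occurs at most once in a non-zero product. Together these terms contribute weight at most $Q$. If some $a_i$ has order $\le-Q-1$, then $J\in\cF^{-1}$, and $\chi(a_0,\dots,a_k)=0$ by \eqref{order}.

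\emph{Bound on $k$.} Let $\cN$ be the ideal generated by the $2n$ odd elements $\theta^j,\eta_j$ for the pointwise product. It is stable under the $\partial_{p_l}$, and $\cN^{2n+1}=0$. Every operator $\widehat y$ preserves the powers of $\cN$. If $y=\cD\sigma(a_i)$, which lies in $\cN$, then $\widehat y$ maps each power into the next. By Lemma \ref{lprod}, a $\star$-product of elements of $\cF^0$ containing $2n+1$ factors $[\nabla,a_i]$ therefore lies in $\cF^{-1}$.

If $k\ge(2n+1)(Q+n+1)$, cut each product in the expansion of $J$ into $Q+n+1$ consecutive blocks, each containing at least $2n+1$ such factors. At least $Q+1$ blocks have no exceptional term. So again $J\in\cF^{-1}$, and $\chi(a_0,\dots,a_k)=0$.

\emph{Bound on the form degree.} Give charge $+1$ to $\theta^\alpha$ and $\kappa$, and charge $-1$ to $\tb_\alpha$, $dt$ and $ds_i$. The terms of $[\nabla,a_i]$ have charge $\ge-1$. Those of $F$ have charge $\ge0$, because $(d_H+f)^2=0$. The monomial selected by the bracket has charge $1$. Hence $\chi(a_0,\dots,a_k)$ has degree at most $k+1$.
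\end{proof}

\begin{prop}\label{pzero}
The cocycle $\chi^0$ is the Radul cocycle $\phi$ of \eqref{radul}.
\end{prop}

\begin{proof}
At $t=0$ all the $X_\alpha$ vanish, so all the indices can be deleted. We are left with $\nabla=d_H+\kappa L$. Then $F=\kappa\,d_HL$ and $[\nabla,a]=\kappa[L,a]$, and the coefficient of $\kappa$ gives \eqref{radul}.
\end{proof}

\begin{prop}\label{pone}
With $\sigma_i=\sigma(a_i)$, we have
\[
\chi^1(a_0,\dots,a_k)=\frac1{(2\pi\ii)^n\,k!}\int_\Sigma\sigma_0\,d\sigma_1\cdots d\sigma_k\wedge\Td(R).
\]
\end{prop}

\begin{proof}
We compute the residue density of $\langle J\rangle$ near a point of $M$. Since $t=1$ and $dt=0$, the $E_j$ vanish and all the factors of $J$ lie in $\cF^0$. As $\zeta_\beta$ is affine in $p$,
\[
\widehat{\mu^\beta\zeta_\beta}=\mu^\beta\zeta_\beta+\cK,\qquad\text{where }\ \cK=\mu^\beta Y^l_\beta\,\delta_l .
\]
The operator $\cK$ is the even $\cC$-linear derivation with $\cK\mu^\gamma=(ZY)^\gamma_\beta\,\mu^\beta$, where $(ZY)^\gamma_\beta=Z^\gamma_lY^l_\beta$. By Lemmas \ref{lprod} and \ref{lsymb}, the symbol of $J$ is congruent modulo $\cF^{-1}$ to
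\begin{equation}\label{hats}
\widehat{\sigma_0}\;e^{u_0F'}\,\widehat{\cD\sigma_1}\;e^{u_1F'}\cdots\widehat{\cD\sigma_k}\;e^{u_kF'}(1),\qquad F'=\mu^\beta\zeta_\beta+\cK+\widehat{\kappa\,\cD\ell}.
\end{equation}

\emph{Removing the hats.} The bracket only sees the component of degree $r$ in $\mu$. For $y\in\cC$, the operator $\widehat y$ is multiplication by $y$ plus terms which lower the degree in $\mu$. The operator $\cK$ preserves this degree. The only operator in \eqref{hats} which raises it is $\mu^\beta\zeta_\beta$, and it does so by one. It can be used at most $r$ times, because all the operators are $\cC$-linear and any product of $r+1$ of the $\zeta_\beta$ is zero. So no lowering term contributes in degree $r$, and we may remove the hats. Since $\sum u_i=1$, the expression \eqref{hats} becomes
\[
(1+\kappa\,\cD\ell)\;\sigma_0\,\cD\sigma_1\cdots\cD\sigma_k\;e^{\mu^\beta\zeta_\beta+\cK}(1).
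\]
It no longer depends on $u$, and integration over $\Delta_k$ divides it by $k!$.

\emph{The Todd form.} Let $y(u)=\int_0^ue^{u'\cK}(\mu^\beta\zeta_\beta)\,du'$ for real $u$. Then $dy/du=\mu^\beta\zeta_\beta+\cK y$. Since $\cK$ is a derivation, this gives $\frac{d}{du}e^{y}=(\mu^\beta\zeta_\beta+\cK)e^{y}$. Hence
\[
e^{\mu^\beta\zeta_\beta+\cK}(1)=e^{y(1)}=\exp\Big(\Big(\frac{e^{ZY}-1}{ZY}\Big)^{\!\gamma}_{\!\beta}\,\mu^\beta\zeta_\gamma\Big).
\]
The component of degree $r$ in $\mu$ of this element is
\[
\det\Big(\frac{e^{ZY}-1}{ZY}\Big)\prod_\beta(\mu^\beta\zeta_\beta).
\]
Identify $\theta^j$ with $dx^j$, so that $D$ is the de Rham differential of $\Delta_m\times M$. By \eqref{conn}, $(\Gamma^l_j)$ is the matrix of the connection $\Gamma$. Since $DZ=0$, its curvature is
\[
R=D\Gamma+\Gamma\Gamma=(DX+\Gamma X)Z=YZ ,\qquad\text{where }X=(X^l_\beta).
\]
The entries of $Y$ and $Z$ are odd, so $\tr\big((ZY)^i\big)=-\tr(R^i)$ for all $i\ge1$. Writing $\det=\exp\tr\log$, we conclude that
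\[
\det\Big(\frac{e^{ZY}-1}{ZY}\Big)=\det\Big(\frac{e^R-1}{R}\Big)^{-1}=\Td(R).
\]

\emph{The residue.} For a form $\Omega$ in the variables $(s,x,p)$, let $\Omega(\theta,\eta)$ be the result of the substitution $dx^j\mapsto\theta^j$, $dp_j\mapsto\eta_j$. This substitution sends $d\sigma_i$ to $\cD\sigma_i$ and the total differential $d\ell$ to $\cD\ell$. Put $\Theta=\frac1{k!}\sigma_0\,d\sigma_1\cdots d\sigma_k\wedge\Td(R)$. We have shown that, modulo symbols of order $<-Q$,
\begin{equation}\label{last}
\int_{\Delta_k}\langle J\rangle\,du\equiv\Big\langle\kappa\;(d\ell\wedge\Theta)(\theta,\eta)\prod_\beta(\mu^\beta\zeta_\beta)\Big\rangle .
\end{equation}
To saturate the odd variables, all the $\eta_j$ must occur, each $\eta_j$ and each $\zeta_\beta$ must be replaced by its part linear in $\tb$, and then all the $\theta^j$ must occur. These linear parts are $\ii\,\partial_jf$ and $\tb_\beta-X^j_\beta\partial_jf$, where $\partial_jf=\tb_j+\partial_jf^\beta\,\tb_\beta$. The changes of variables involved are triangular, so
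\[
\Big\langle\kappa\prod_j(\eta_j\theta^j)\prod_\beta(\mu^\beta\zeta_\beta)\Big\rangle=\Big\langle\kappa\prod_j(\ii\,\tb_j\theta^j)\prod_\beta(\theta^\beta\tb_\beta)\Big\rangle=\ii^{-n}.
\]
Write the part of $d\ell\wedge\Theta$ of degree $2n$ in $(dx,dp)$ as $\vol\wedge\Theta'$. Then the right-hand side of \eqref{last} is $\ii^{-n}\Theta'$. It is homogeneous of degree $-Q$, because $d\ell\wedge\Theta$ is invariant under dilations.

Finally, $\iota_\cE\Theta=0$ and $\cE\ell=1$, so $\iota_\cE(d\ell\wedge\Theta)=\Theta$. Thus $\iota_\cE\vol\wedge\Theta'$ is the part of $\Theta$ of degree $2n-1$ in $(dx,dp)$. By \eqref{res}, $\chi^1(a_0,\dots,a_k)=(2\pi\ii)^{-n}\int_\Sigma\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying in turn Propositions \ref{pradul} and \ref{pzero}, then \ref{pcocycle}, then \ref{pone} and \ref{pconnes}, we obtain in $\HP^1(\cS\rtimes G)$
\[
\sigma^*\partial([\tau])=[\Phi_\cS(\chi^0)]=[\Phi_\cS(\chi^1)]=\sigma^*\Phi(\Td(TM\otimes\C)).
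\]
The kernel of $\sigma:\cS\rtimes G\to C_c^\infty(\Sigma)\rtimes G$ is $(\Psi_c^{-1}/\Psi_c^{-Q-1})\rtimes G$, which is nilpotent. By Goodwillie's theorem $\sigma^*$ is injective, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators I, III}, Ann. of Math. 87 (1968), 484--530, 546--604.

\bibitem{BN} J.-L. Brylinski, V. Nistor, \emph{Cyclic cohomology of \'etale groupoids}, K-Theory 8 (1994), 341--365.

\bibitem{Con} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CM95} A. Connes, H. Moscovici, \emph{The local index formula in noncommutative geometry}, Geom. Funct. Anal. 5 (1995), 174--243.

\bibitem{CM98} A. Connes, H. Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. 198 (1998), 199--246.

\bibitem{CQ} J. Cuntz, D. Quillen, \emph{Excision in bivariant periodic cyclic cohomology}, Invent. Math. 127 (1997), 67--98.

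\bibitem{Dup} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem{ENN} G. A. Elliott, T. Natsume, R. Nest, \emph{The Atiyah--Singer index theorem as passage to the classical limit in quantum mechanics}, Comm. Math. Phys. 182 (1996), 505--533.

\bibitem{Fed} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.

\bibitem{Get} E. Getzler, \emph{Pseudodifferential operators on supermanifolds and the Atiyah--Singer index theorem}, Comm. Math. Phys. 92 (1983), 163--178.

\bibitem{GJ} E. Getzler, J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993), 161--174.

\bibitem{Goo} T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem{GKN} A. Gorokhovsky, N. de Kleijn, R. Nest, \emph{Equivariant algebraic index theorem}, arXiv:1701.04041.

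\bibitem{GvE} A. Gorokhovsky, E. van Erp, \emph{An equivariant index theorem for the Heisenberg calculus}, arXiv:2611.31538.

\bibitem{GHV} W. Greub, S. Halperin, R. Vanstone, \emph{Connections, curvature, and cohomology}, Vol. I, Academic Press, 1972.

\bibitem{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum K-theory I. The Chern character}, Comm. Math. Phys. 118 (1988), 1--14.

\bibitem{KV} M. Kontsevich, S. Vishik, \emph{Geometry of determinants of elliptic operators}, in: Functional analysis on the eve of the 21st century, Vol. 1, Progr. Math. 131, Birkh\"auser, 1995, 173--197.

\bibitem{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986), 85--110.

\bibitem{NT} R. Nest, B. Tsygan, \emph{Algebraic index theorem}, Comm. Math. Phys. 172 (1995), 223--262.

\bibitem{Per1} D. Perrot, \emph{Pseudodifferential extension and Todd class}, arXiv:1112.1850.

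\bibitem{Per2} D. Perrot, \emph{Local index theory for certain Fourier integral operators on Lie groupoids}, arXiv:1401.0225.

\bibitem{PR} D. Perrot, R. Rodsphon, \emph{An equivariant index theorem for hypoelliptic operators}, arXiv:1412.5042.

\bibitem{Qui} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES 68 (1988), 139--174.

\bibitem{Rod1} R. Rodsphon, \emph{Zeta functions, excision in cyclic cohomology and index problems}, arXiv:1309.2536.

\bibitem{Rod2} R. Rodsphon, \emph{Algebra cochains, the bivariant JLO cocycle and the Mathai--Quillen form}, arXiv:2211.03996.

\end{thebibliography}

\end{document}
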